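\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\poly}{\operatorname{poly}}

\title{A short proof of the sampling Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Achlioptas's theorem that the solutions of a constraint satisfaction problem can be sampled almost uniformly whenever $4\mathrm e p(\Delta+1)^2\le1$. Here $p$ bounds the probability that a random assignment violates a given constraint, and $\Delta$ bounds the degree of the dependency graph. The sampler inserts the constraints one at a time and accommodates each with a symmetric random walk that resamples blocks of variables. The analysis consists of one binary tree, a swap between two assignments, and a first-step equation for the walk. It needs neither a counting algorithm nor a recursive expansion into smaller instances. The only result quoted without proof is the deterministic local lemma, which provides one solution to return if the walk runs out of time.
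\end{abstract}

\section{Introduction}

Consider a constraint satisfaction problem (CSP) in which each constraint rejects at most a fraction $p$ of all assignments and overlaps at most $\Delta$ other constraints. Liu, Wang, Yin, Zhang, and Zhou~\cite{LWYZZ} showed that its solutions can be approximately counted if $4\mathrm e p(\Delta+1)^2\le1$. Achlioptas~\cite{Ach} then used their counter to sample solutions under the same condition. Concurrently, samplers that call no counter were found by Jain, Mizgerd, and Pham~\cite{JMP} and in later versions of~\cite{LWYZZ}.

All three proofs depend on a recursion. The effect of inserting a constraint is expanded as a sum, each term is expressed through insertions into smaller instances, and these are expanded in turn. One must then show that the nested expansion converges. In~\cite{Ach} this work is done inside the counter, and in~\cite{JMP,LWYZZ} it is part of the sampler's construction. We show that it can be avoided. The expansion over \emph{pairs} of assignments in~\cite{Ach} is not itself recursive, but its coefficients are solution counts. A resampling walk of the kind used in~\cite{JMP} does not need to know the coefficients. Combining the two ideas removes both the counter and the recursion, and only a stripped-down form of each idea is required.

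\subsection{Results}

Let $H$ be a set of $m\ge1$ constraints on $n$ variables with common domain $[D]$, where $D\ge2$. A constraint is a nonconstant predicate of at most $k$ variables, which form its scope. The dependency graph $G$ joins two constraints when their scopes meet, and $\Delta\ge1$ is its maximum degree. Let $p$ be the largest probability with which a constraint is violated by a uniform element of $\Omega=[D]^n$. For $K\subseteq H$, write $\Omega_K\subseteq\Omega$ for the set of solutions of $K$, put $Z(K)=|\Omega_K|$, and let $\mu_K$ be the uniform distribution on $\Omega_K$. Running times are worst-case and count bit operations and predicate evaluations.

\begin{theorem}[Sampling local lemma {\cite[Theorem~1]{Ach}}]\label{thm:main}
Given $H$ with $4\mathrm e p(\Delta+1)^2\le1$ and $0<\varepsilon\le1/2$, a randomized algorithm running in time $(n+m/\varepsilon)^{O(k\Delta\log D)}$ always outputs a solution of $H$, and the law of its output is within total-variation distance $\varepsilon$ of $\mu_H$.
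\end{theorem}

As in~\cite{Ach}, the argument works under a weaker hypothesis. Let $Q\ge2$ be the largest number of constraints in a ball of radius two in $G$, including its center.

\begin{theorem}[Sampling given one solution]\label{thm:walk}
Given $H$ with $8pQ\le1$, a solution $x_*$ of $H$, and $0<\varepsilon\le1/2$, a randomized algorithm running in time $\poly(n,m,\log D)\,(m/\varepsilon)^{O(\log Q)}$ always outputs a solution of $H$, and the law of its output is within total-variation distance $\varepsilon$ of $\mu_H$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that $Q\le1+\Delta^2$, so its hypothesis gives $8pQ\le2/\mathrm e<1$. The deterministic local lemma finds $x_*$ in time $\poly(n,m,D^k)$; see Appendix~\ref{app:fallback}. Both running times are within $(n+m/\varepsilon)^{O(k\Delta\log D)}$.

\section{Related work}\label{sec:related}

We first compare our proof with the three existing samplers for $p\Delta^2=O(1)$, saying what we take from each and what we do without. We then record the older sources of our tools.

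\subsection{Samplers in the counting regime}

Achlioptas~\cite{Ach} inserts a constraint by following an explicit flow, obtained by inclusion--exclusion on pairs of assignments. From that paper we take the sum over pairs, the test that at least one member of a pair violates a constraint, the condition $8pQ\le1$ with its local-lemma weights, and the use of a fallback solution. Our tree is a simplified form of his branching rule, and our swap is the symmetry that underlies his flow-balance identity. His transition probabilities are computed by the counter of~\cite{LWYZZ}, whose correlation-decay analysis is therefore part of the full proof. We need no counter. We also do without the flow, its occupation bound, the generating-function estimate for trees, and the coupling of an ideal sampler to an approximate one.

The closest argument to ours, and the simplest earlier one we know, is the bounded-degree warm-up sketched by Jain, Mizgerd, and Pham~\cite[Section~1.2.2]{JMP} for $p(\Delta+1)^2$ below a sufficiently small constant. Block moves of the kind we use, a comparison inequality of the form of Proposition~\ref{prop:compare}, and the exponent $O(\log\Delta)$ all appear there. The main difference is the proof of the inequality. They start from the $2$-tree expansion of~\cite{LWYZZ}, in which every term leaves a remainder. Each remainder is telescoped into further insertions, these are expanded recursively under a size budget, and the number, coefficients and tail of the nested terms are then estimated. With pairs of assignments there are no remainders, so this whole layer disappears and the constant of Theorem~\ref{thm:main} comes from one multiplication. Our walk also needs no state-dependent weights or spectral decomposition.

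The third version of~\cite{LWYZZ} gives an exact sampler under the hypothesis of Theorem~\ref{thm:main}. It proposes $2$-trees with their exact weights, transfers mass between the even and odd terms of the expansion, and recursively deletes and reinserts constraints.

These papers prove more than we do in other directions. The sampler of~\cite{LWYZZ} has near-linear expected time for fixed local parameters, and the main sampler of~\cite{JMP} has polynomial expected time with an absolute exponent. Both~\cite{Ach} and~\cite{JMP} also treat asymmetric conditions. Our contribution is a simpler proof of Theorem~\ref{thm:main}.

\subsection{Constraint insertion, two copies, and warm starts}

Sampling under local-lemma conditions was initiated by Moitra~\cite{Moitra} and by Guo, Jerrum, and Liu~\cite{GJL}. Proceeding one constraint at a time is due to Wang and Yin~\cite{WangYin}. The sets of disjoint constraints produced by our tree are the $2$-trees of Alon~\cite{Alon}. Duplicating a system and exchanging the copies on a cluster is an established way to bound correlations in statistical mechanics; see, for example,~\cite{KM,AHLW}. For the general method of chaining warm starts through Poincar\'e-type inequalities with an additive error, see Huang, Mohanty, Rajaraman, and Wu~\cite{HMRW}.

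\section{How the sampler works}\label{sec:overview}

This section is informal. Suppose that we hold a uniform solution of $F\subseteq H$ and want a uniform solution of $J=F\cup\{c\}$. We prepare a list of blocks of variables around $c$. A move picks a random block and resamples it, provided that the block touches every currently violated constraint of $J$. Once in a long while we check whether the current assignment satisfies $J$, and stop if it does.

Let $g(x)$ be the probability that the walk started at $x$ stops in a given set of solutions. The moves are symmetric, so a start from $\mu_J$ would give essentially the right output. It therefore suffices to show that $g$ has nearly the same mean under $\mu_F$ and $\mu_J$. Because checks are rare, a single move has little effect on where the walk ends, so $g$ barely changes under a typical move.

The difference of the two means is a sum over pairs of solutions of $F$, with a sign that records which member violates $c$. Swapping the two members on a block containing the scope of $c$ reverses the sign, while the first member undergoes a single move. The terms would thus nearly cancel, except that the swap may break a constraint $d$ on the boundary of the block. So we drop $d$, and subtract the pairs that this wrongly admits. In those pairs $d$ is violated, which costs a factor $2p$, and we treat them in the same way with a larger block. After $L$ enlargements we have gained a factor $(2p)^L$ and produced at most $(\mathrm eQ)^L$ cases, so we can stop at logarithmic $L$.

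\section{Constraint insertion by a symmetric walk}\label{sec:walk}

From now on assume $8pQ\le1$, and set
\begin{equation}\label{eq:parameters}
 \delta=\frac1{\lceil4m/\varepsilon\rceil},\qquad
 L=\left\lceil\log_{20/19}\frac1\delta\right\rceil,\qquad
 R=\left(\frac{19Q}5\right)^{L},\qquad
 \gamma=\frac{\delta^2}{R^3},\qquad
 T=\left\lceil\frac R{\gamma\delta}\right\rceil.
\end{equation}
We use the ordinary local lemma in the following form. Its standard proof is included in Appendix~\ref{app:lll}.

\begin{lemma}[Deleting constraints]\label{lem:lll}
We have $Z(H)>0$. If $M\subseteq J\subseteq H$ and $|J\setminus M|\le QL$, then $Z(M)\le(20/17)^LZ(J)$.
\end{lemma}

Fix an order of the constraints. Until Section~\ref{sec:all} we study one insertion, so fix $F\subseteq H$ and $c\in H\setminus F$, and put $J=F\cup\{c\}$ and $z=Z(J)$.

\subsection{Choosing the blocks}

For $A\subseteq J$, the \emph{block} $\Lambda(A)$ is the union of the scopes of the members of $A$ and of their neighbors in $G$. Let $M(A)$ be the set of constraints of $J$ that have no variable in $\Lambda(A)$. Every other constraint of $J$ is within distance two of $A$, so
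\begin{equation}\label{eq:deleted}
 |J\setminus M(A)|\le Q|A|.
\end{equation}
A block \emph{cuts} a constraint if that constraint has variables both inside and outside the block. Build a binary tree, with nodes labeled by pairs $(A,K)$ of sets of constraints, as follows.
\begin{enumerate}[leftmargin=*]
\item The root is $(\{c\},F)$.
\item A node $(A,K)$ is a leaf if $|A|=L$ or if $\Lambda(A)$ cuts no member of $K$.
\item Otherwise, let $d$ be the first member of $K$ cut by $\Lambda(A)$. The left child is $(A,K\setminus\{d\})$ and the right child is $(A\cup\{d\},K\setminus\{d\})$.
\end{enumerate}
Let $N$ be the number of leaves.

\begin{lemma}[The tree]\label{lem:tree}
At every node $(A,K)$, the members of $A$ have disjoint scopes and $M(A)\subseteq K$. Moreover,
\begin{equation}\label{eq:size}
 N\,Z(M(A))^2\le Rz^2\qquad\text{and}\qquad N\,Z(M(A))\le Rz.
\end{equation}
\end{lemma}
\begin{proof}
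The first two assertions hold at the root. A constraint $d$ cut by $\Lambda(A)$ has a variable outside $\Lambda(A)$, so it is neither in $A$ nor adjacent to $A$. It also has a variable inside $\Lambda(A)$, so $M(A\cup\{d\})\subseteq M(A)\subseteq K\setminus\{d\}$. Thus both assertions pass to the children.

The path from the root to a leaf $(A,K)$ has $|J\setminus K|-1$ edges, which is at most $Q|A|-1$ by~\eqref{eq:deleted}. Exactly $|A|-1<L$ of them go right, so at most $(Q-1)L$ go left. Write the path as a word in the letters ``left'' and ``right'', and extend it to a word of length $QL$ with exactly $L$ rights. Following the extended word from the root recovers the leaf. Hence $N\le\binom{QL}{L}\le(\mathrm eQ)^L$.

By~\eqref{eq:deleted} and Lemma~\ref{lem:lll}, $Z(M(A))\le(20/17)^Lz$. The first bound in~\eqref{eq:size} follows because $\mathrm e(20/17)^2<19/5$. It implies the second because $Z(M(A))\ge z$.
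\end{proof}

\subsection{The walk}

A \emph{move} from $x\in\Omega$ picks a uniformly random leaf $(A,K)$. If $x$ satisfies $M(A)$, the move gives the variables in $\Lambda(A)$ fresh uniform values. Otherwise it leaves $x$ unchanged. The \emph{insertion walk} repeats the following step.
\begin{quote}
With probability $1-\gamma$, make a move. With probability $\gamma$, check the current assignment: stop and output it if it satisfies $J$, and do nothing otherwise.
\end{quote}
The walk \emph{fails} if it has not stopped after $T$ steps.

Let $P$ be the transition matrix of a move. Whether $x$ satisfies $M(A)$ does not depend on its values on $\Lambda(A)$. So the move for each leaf is symmetric, and hence so is $P$. Consequently, every $g:\Omega\to\mathbb R$ satisfies
\begin{equation}\label{eq:symmetry}
 \sum_x(g-Pg)(x)=0,\qquad
 \En(g):=\sum_{x,u}P(x,u)\bigl(g(x)-g(u)\bigr)^2=2\sum_xg(x)\,(g-Pg)(x).
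\end{equation}

\section{Comparing the two distributions by a swap}\label{sec:swap}

The next inequality says that a function which changes little under moves cannot distinguish $\mu_F$ from $\mu_J$. We write $\mu_K(g)$ for the mean of $g$ under $\mu_K$.

\begin{proposition}\label{prop:compare}
For every $g:\Omega\to[0,1]$,
\[
 |\mu_F(g)-\mu_J(g)|\le\delta+\sqrt{R^3\En(g)/z}.
\]
\end{proposition}
\begin{proof}
For a node $(A,K)$, let $W(A,K)$ be the set of pairs $(x,y)\in\Omega_K\times\Omega_K$ such that each member of $A$ is violated by at least one of $x,y$. Let $s$ be the indicator of satisfying $c$, and put
\[
 S(A,K)=\sum_{(x,y)\in W(A,K)}\bigl(s(y)-s(x)\bigr)g(x).
\]
At the root we may sum over all of $\Omega_F\times\Omega_F$, since the added pairs have $s(x)=s(y)=1$. Therefore
\[
 S(\{c\},F)=z\sum_{x\in\Omega_F}g(x)-Z(F)\sum_{x\in\Omega_J}g(x)
 =zZ(F)\bigl(\mu_F(g)-\mu_J(g)\bigr).
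\]
At an internal node, split $W(A,K\setminus\{d\})$ according to whether both assignments satisfy $d$. This gives
\[
 S(A,K)=S(A,K\setminus\{d\})-S(A\cup\{d\},K\setminus\{d\}).
\]
Since $Z(F)\ge z$, the triangle inequality yields
\begin{equation}\label{eq:leaves}
 z^2\,|\mu_F(g)-\mu_J(g)|\le\sum_{\text{leaves }(A,K)}|S(A,K)|.
\end{equation}

Fix a leaf $(A,K)$ and abbreviate $\Lambda=\Lambda(A)$ and $M=M(A)$. By Lemma~\ref{lem:tree}, $W(A,K)\subseteq\Omega_M\times\Omega_M$. Under $\mu_M$ the variables in $\Lambda$ are independent and uniform, because no constraint of $M$ involves them. There are two cases.

Suppose first that $|A|=L$. The members of $A$ have disjoint scopes inside $\Lambda$, so a uniform pair from $\Omega_M\times\Omega_M$ lies in $W(A,K)$ with probability at most $(2p)^L$. As $(2p)^LR\le(19/20)^L\le\delta$, the first bound in~\eqref{eq:size} gives
\begin{equation}\label{eq:large}
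 |S(A,K)|\le(2p)^LZ(M)^2\le\frac{z^2}N\,\delta.
\end{equation}

Suppose instead that $\Lambda$ cuts no member of $K$. Let $(x',y')$ be obtained from $(x,y)$ by swapping the values on $\Lambda$. Each constraint in $A\cup K$ has its scope entirely inside or entirely outside $\Lambda$, so it sees the same two local assignments as before, possibly in the other order. Hence the swap permutes $W(A,K)$. It reverses the sign of $s(y)-s(x)$, because $c\in A$. Averaging the sum with its swapped version gives
\[
 S(A,K)=\frac12\sum_{(x,y)\in W(A,K)}\bigl(s(y)-s(x)\bigr)\bigl(g(x)-g(x')\bigr).
\]
For fixed $x\in\Omega_M$ and uniform $y\in\Omega_M$, the assignment $x'$ is $x$ with $\Lambda$ resampled. This is exactly what a move does when it picks our leaf, which happens with probability $1/N$. Thus
\[
 \sum_{x,y\in\Omega_M}\bigl(g(x)-g(x')\bigr)^2\le Z(M)\,N\,\En(g)\le Rz\,\En(g).
\]
By Cauchy--Schwarz over the $Z(M)^2$ pairs, and then $Z(M)\le Rz/N$,
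\begin{equation}\label{eq:closed}
 |S(A,K)|\le Z(M)\sqrt{Rz\,\En(g)}\le\frac{z^2}N\sqrt{R^3\En(g)/z}.
\end{equation}
Each of the $N$ terms in~\eqref{eq:leaves} obeys~\eqref{eq:large} or~\eqref{eq:closed}, and the proposition follows.
\end{proof}

\section{Approximate sampling}\label{sec:sampling}

We apply Proposition~\ref{prop:compare} to the expected payoff of the walk, viewed as a function of its starting point, and then add the errors of the $m$ insertions.

\subsection{Error of one insertion}

\begin{proposition}\label{prop:insert}
Let $h:\Omega\to[0,1]$. Give the insertion walk payoff $h(x)$ if it outputs $x$, and payoff $0$ if it fails. If the walk starts from $\mu_F$, its expected payoff is at least $\mu_J(h)-3\delta$.
\end{proposition}
\begin{proof}
Let $g_t(x)$ be the expected payoff when the walk starts at $x$ and is allowed only $t$ steps. Then $0=g_0\le g_1\le\dots\le g_T\le1$, and we want a lower bound on $\mu_F(g_T)$.

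If $x$ violates $M(A)$ for every leaf, then the walk from $x$ can neither change its assignment nor stop, so $g_T(x)=0$. By~\eqref{eq:size} there are at most $Rz$ other assignments, and hence $\sum_xg_T(x)\le Rz$. Therefore some $t<T$ has an increment $r=g_{t+1}-g_t\ge0$ with
\[
 \sum_xr(x)\le Rz/T\le\gamma\delta z.
\]
Put $g=g_t$. Conditioning on the first step gives $g_{t+1}=(1-\gamma)Pg+\gamma\bigl(g+\one_{\Omega_J}(h-g)\bigr)$, that is,
\begin{equation}\label{eq:step}
 r+(1-\gamma)(g-Pg)=\gamma\,\one_{\Omega_J}\,(h-g).
\end{equation}

We use this equation twice, each time together with~\eqref{eq:symmetry}. Summing it over $\Omega$ gives $\sum_xr(x)=\gamma z\bigl(\mu_J(h)-\mu_J(g)\bigr)$, so
\[
 \mu_J(g)\ge\mu_J(h)-\delta.
\]
Multiplying it by $g$ before summing, and using $gr\ge0$ and $g(h-g)\le g(1-g)\le1/4$, gives
\[
 \frac{1-\gamma}2\,\En(g)\le\frac{\gamma z}4.
\]
Since $\gamma\le1/2$, we have $\En(g)\le\gamma z=\delta^2z/R^3$. Proposition~\ref{prop:compare} now yields
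\[
 \mu_F(g_T)\ge\mu_F(g)\ge\mu_J(g)-2\delta\ge\mu_J(h)-3\delta.\qedhere
\]
\end{proof}

\subsection{Inserting all the constraints}\label{sec:all}

Let $F_i$ consist of the first $i$ constraints. The sampler draws a uniform element of $\Omega$. For $i=1,\dots,m$, it runs the insertion walk with $F=F_{i-1}$ and $J=F_i$ from its current assignment. It returns the output of the last walk, or $x_*$ if any walk fails. In either case the returned assignment $X$ is a solution of $H$.

Fix $E\subseteq\Omega_H$. Let $h_i(x)$ be the probability that walks $i+1,\dots,m$, run in turn starting from $x$, all succeed and end in $E$. In particular $h_m=\one_E$. Then $h_{i-1}(x)$ is the expected payoff of the $i$th walk from $x$ under the payoff function $h_i$. Proposition~\ref{prop:insert} gives $\mu_{F_{i-1}}(h_{i-1})\ge\mu_{F_i}(h_i)-3\delta$, and hence
\[
 \Pr[X\in E]\ge\mu_{F_0}(h_0)\ge\mu_H(E)-3m\delta\ge\mu_H(E)-\frac{3\varepsilon}4.
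\]
As $E$ is arbitrary, the law of $X$ is within total-variation distance $3\varepsilon/4$ of $\mu_H$.

\subsection{Running time}

By~\eqref{eq:parameters}, $L=O(\log(m/\varepsilon))$, so $R$ and $T$ are $(m/\varepsilon)^{O(\log Q)}$. Each insertion builds a tree with $2N-1<2R$ nodes and takes at most $T$ steps. A node or a step requires only scanning the scopes, evaluating at most $m$ predicates, and making at most $n+2$ random draws.

The whole execution makes at most $B=n+mT(n+2)$ draws. Since $\gamma$ is rational, each can be taken to be uniform on a range whose size $q$ is $D$, $N$, or the denominator of $\gamma$. To implement it with fair coins, reduce a random integer of $\lceil\log_2(4qB/\varepsilon)\rceil$ bits modulo $q$. This changes the law of each draw by at most $\varepsilon/(4B)$ in total variation, and so changes the law of $X$ by at most $\varepsilon/4$. The output is still always a solution. Each node and each step now costs $\poly(n,m,\log D,\log(1/\varepsilon))$, which completes the proof of Theorem~\ref{thm:walk}, and with it that of Theorem~\ref{thm:main}.\qed

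\appendix
\section{Supporting facts}

Two standard forms of the local lemma were used above. Neither concerns sampling.

\subsection{The effect of deleting constraints}\label{app:lll}

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
This is the induction of Erd\H{o}s and Lov\'asz~\cite{EL}. Put $\xi=3/(20Q)$, so that $(1-\xi)^Q\ge17/20$ by Bernoulli's inequality. Both assertions follow by repeated use of
\[
 Z(K\cup\{d\})\ge(1-\xi)Z(K)\qquad(K\subseteq H,\ d\in H\setminus K),
\]
which we prove by induction on $|K|$. Let $K'$ be $K$ without the neighbors of $d$. There are fewer than $Q$ such neighbors. Restoring them one at a time, the induction hypothesis gives $Z(K')\le\frac{20}{17}Z(K)$. Since $d$ shares no variable with $K'$, the number of solutions of $K$ that violate $d$ is at most
\[
 pZ(K')\le\frac1{8Q}\cdot\frac{20}{17}\,Z(K)\le\xi Z(K).\qedhere
\]
\end{proof}

\subsection{Finding one solution}\label{app:fallback}

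Theorem~\ref{thm:main} promises a solution within a fixed time for every outcome of the coins, so it includes a deterministic search algorithm. For this we quote the deterministic local lemma, as does~\cite{Ach}.

\begin{theorem}[Chandrasekaran, Goyal, and Haeupler~\cite{CGH}; Harris {\cite[Corollary~1.2 and Theorem~3.5]{Harris}}]
Fix $\alpha>0$ and suppose that $\mathrm e p(\Delta+1)^{1+\alpha}\le1$. Then a solution of $H$ can be found deterministically in time polynomial in $n$, $m$, $D$, and the time needed to compute the probability that a constraint is violated given the values of some of its variables.
\end{theorem}

The hypothesis of Theorem~\ref{thm:main} allows $\alpha=1$. Each conditional probability is obtained from at most $D^k$ predicate evaluations, so $x_*$ is found in time $\poly(n,m,D^k)$.

\end{document}
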